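\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\reta}{\overline{\eta}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{Toeplitz Operators on Odd Dimensional Manifolds\\ with Boundary and a Conjecture of Dai and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}
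\maketitle

\begin{abstract}
We prove an index formula for Toeplitz operators on odd dimensional spin manifolds with boundary. It holds for any Riemannian metric and any self-adjoint elliptic boundary condition given by a pseudodifferential projection. Its boundary term is the regularized trace of the logarithm of a multiplicative commutator on the boundary. For Atiyah-Patodi-Singer conditions this term equals both the $\eta$-type invariant of Dai and Zhang and the $\eta$-invariant of an unperturbed Dirac operator on a cylinder. This proves a conjecture of Dai and Zhang. We also prove its equivariant version.
\end{abstract}

\section{Introduction}

Let $M$ be a closed spin manifold of odd dimension, and let $D$ be its Dirac operator twisted by a Hermitian vector bundle $E$. Compressing a smooth map $g:M\to U(N)$ to the nonnegative spectral subspace of $D$ gives the Toeplitz operator $T_g$. It is Fredholm, and (cf. [BD])
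\[
\ind T_g=-\left\langle \widehat A(TM)\ch(E)\ch(g),[M]\right\rangle. \tag{1.1}
\]
Up to sign, this index is the spectral flow from $D$ to $g^{-1}Dg$, which can be computed with heat kernels (cf. [BW], [Ge]).

Suppose now that $M$ has a boundary $X$, that the geometry is a product near $X$, and that $P_0$ is a self-adjoint Atiyah-Patodi-Singer (APS) boundary condition [APS]. Douglas and Wojciechowski [DW] extended (1.1) to this setting when $g|_X$ is the identity. For general $g$, Dai and Zhang [DZ1, Theorem 2.3] proved
\[
\ind T_g=-\int_M\alpha\wedge\ch(g)-\reta(X,g)+\tau_\mu\left(gP_0g^{-1},P_0,\cP_M\right). \tag{1.2}
\]
Here $\alpha$ is the suitably normalized form $\widehat A(TM)\ch(E)$, $\cP_M$ is the Calder\'on projection, and $\tau_\mu$ is the Maslov triple index of Kirk and Lesch [KL].

The natural candidate for the boundary term is the $\eta$-invariant of the Dirac operator on $[0,1]\times X$ with the conditions $gP_0g^{-1}$ and $1-P_0$ at the two ends. The theorem was announced in such a form in [Z], but the first proof had a gap. In (1.2), $\reta(X,g)$ is defined instead by deforming the operator with a cut off function and subtracting a spectral flow. The equality of the two invariants is [DZ1, Conjecture 5.2]. It is posed again in [DZ2] and, to our knowledge, has remained open.

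The difficulty is that $gP_0g^{-1}-P_0$ has order $-1$. For a smoothing perturbation of $P_0$, the $\eta$-function is regular at $0$ [W], and the change of the $\eta$-invariant is given by a Fredholm determinant on the boundary ([SW], [KL, Section 4]). Grubb and Lei extended the regularity to perturbations of order $-\dim M$ (see [Gr2]). Neither result applies to $gP_0g^{-1}$.

Later work on (1.2) keeps the deformed invariant. In [DZ2] its reduction mod $\mathbf Z$ is identified with the holonomy of a determinant line bundle, and a formula on $X$ for its real value is found under an invertibility assumption. Xie [X] uses (1.2) in his study of relative index pairings. Lim and Wang [LW] prove an equivariant version of (1.2).

In this paper we prove the conjecture. We also show that, as real numbers and with no invertibility assumption, both invariants are equal to
\[
\frac1{2\pi i}\Tr\left[\log\left(gU_0g^{-1}U_0^{-1}\right)|A|^{-s}\right]_{s=0}, \tag{1.3}
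\]
where $A$ is the Dirac operator of $X$ and $U_0$ is the phase of its chiral part. With this boundary term we extend (1.2) to arbitrary metrics and to all self-adjoint elliptic pseudodifferential boundary projections. The precise statements are Theorems 2.2 and 2.3.

The proof starts from an explicit resolvent on the half cylinder. We expand it by commutators, in the manner of Connes and Moscovici [CM] and of Grubb and Seeley [GS]. According to [Z], ideas from [CM] were also part of the original approach to the problem. We do not evaluate the many local terms that arise. We show that each is a noncommutative residue which is scale invariant and odd under change of orientation, and that all such residues vanish. For this we use the invariance theory of Gilkey [Gi] and Atiyah-Bott-Patodi [ABP]. Formula (1.3) is modeled on the determinant formulas of [SW] and [KL]. A related link between regularized determinants and the Wess-Zumino action appears in Perrot [P].

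Section 2 fixes the notation and states the results. Section 3 contains the analysis on $X$. In Section 4 we derive two variation formulas for $\eta$-invariants and prove the conjecture. The index theorem is proved in Section 5, and Section 6 treats group actions.

\section{An intrinsic index formula for Toeplitz operators on manifolds with boundary}

We describe the boundary conditions and the Toeplitz operators in a), and the new boundary terms in b). In c) we recall the invariant of Dai and Zhang and state the theorem which identifies it. The index theorem is stated in d).

\hd{a). Boundary conditions and Toeplitz operators}

\medskip
Let $M$ be a compact connected Riemannian spin manifold of odd dimension $n+1\ge3$, with nonempty boundary $X$. Let $E$ be a Hermitian vector bundle with a Hermitian connection, let $g:M\to U(N)$ be smooth, and put $\omega=g^{-1}dg$. Let $D$ be the Dirac operator on $S(TM)\otimes E\otimes\mathbf C^N$, with the sign conventions of [DZ1]. No product structure is assumed unless we say so.

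Let $x$ be the distance to $X$, and put $\gamma=c(\partial_x)$ and $\Gamma=-i\gamma$. Green's formula reads
\[
\langle D\phi,\phi'\rangle-\langle\phi,D\phi'\rangle=-\langle\gamma\phi|_X,\phi'|_X\rangle. \tag{2.1}
\]
Let $A$ be the Dirac operator of $X$ for the Clifford action $c_X(e)=\gamma^{-1}c(e)$. For product data, $D=\gamma(\partial_x+A)$ near $X$. The space $\cH$ of $L^2$ sections over $X$ splits into the $\pm1$ eigenspaces $\cH^\pm$ of $\Gamma$. The words even and odd refer to this grading, so $A$ is odd.

An orthogonal projection $P$ on $\cH$ with $\gamma P\gamma^{-1}=1-P$ is the projection onto the graph of a unitary map $\Phi(P):\cH^+\to\cH^-$. Choose a Lagrangian subspace $\mathcal L$ of the kernel of $A$ on $S(TM)|_X\otimes E$. Let $P_0$ be the projection onto the sum of $\mathcal L\otimes\mathbf C^N$ and the positive eigenspaces of $A$, and put $U_0=\Phi(P_0)$.

All pseudodifferential operators below are classical and of integer order. Let $\Gr$ be the set of pseudodifferential orthogonal projections $P$ such that $\gamma P\gamma^{-1}=1-P$ and $1+\Phi(P)U_0^*$ is Fredholm. For $P\in\Gr$, the operator $D$ on $\{\phi\in H^1:P(\phi|_X)=0\}$ is self-adjoint with compact resolvent. We denote it by $D_P$. The orthogonal projection $\cP_M$ onto the Cauchy data of $D$ lies in $\Gr$ and has the same principal symbol as $P_0$. For these facts see [BW], [Gr1] and [BLZ].

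We call $P\in\Gr$ {\it admissible} if it acts as the identity on the factor $\mathbf C^N$, that is, if it comes from a boundary condition on $S(TM)\otimes E$. Then $gPg^{-1}\in\Gr$, and $gPg^{-1}-P$ has order $-1$. Let $\Pi_P$ be the nonnegative spectral projection of $D_P$. Following [DZ1], we put
\[
T_g(P)=\Pi_{gPg^{-1}}\,g\,\Pi_P:\operatorname{Im}\Pi_P\longrightarrow\operatorname{Im}\Pi_{gPg^{-1}}. \tag{2.2}
\]

In spectral flows, zero counts as positive. For a path of unitaries whose essential spectra avoid $-1$, $\wind$ denotes the net number of eigenvalues passing counterclockwise through $e^{i(\pi+\epsilon)}$, for small $\epsilon>0$. If $P,Q\in\Gr$ and $Q-P$ is compact, the triple index of [KL, Definition 6.8] is
\[
\tau_\mu(Q,P,\cP_M)=\wind\left(\Phi(Q_r)\Phi(\cP_M)^*\right)-\wind\left(\Phi(Q_r)\Phi(P)^*\right). \tag{2.3}
\]
Here $Q_r$ is any path from $P$ to $Q$ with $Q_r-P$ compact (cf. [DZ1, (4.3)]).

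\hd{b). A regularized trace on the boundary}

\medskip
Put $|A|_1=\max(|A|,1)$. For a pseudodifferential operator $T$ on $X$, the function $\Tr(T|A|_1^{-s})$ extends meromorphically, with simple poles at integers. Near $s=0$,
\[
\Tr\left(T|A|_1^{-s}\right)=\frac{\res T}{s}+\Tr^A T+O(s). \tag{2.4}
\]
This defines the regularized trace $\Tr^A$. The coefficient $\res T$ is the noncommutative residue, namely $(2\pi)^{-n}$ times the integral over the cosphere bundle of the trace of the symbol component of order $-n$. We use the same notation for operators on $\cH^\pm$.

Throughout, $\log$ is the branch with imaginary part in $(-\pi,\pi]$. For admissible $P$ and $U=\Phi(P)$, the operator $W=gUg^{-1}U^{-1}$ on $\cH^-$ is unitary, and $W-1$ has order $-1$. By holomorphic functional calculus, $\log W$ is pseudodifferential of order $-1$.

\hd{Definition 2.1.} We set
\[
\xi(P,g)=\frac1{2\pi i}\Tr^A\log\left(gUg^{-1}U^{-1}\right)\in\mathbf R. \tag{2.5}
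\]

For general $P$ a local correction is needed. Put
\[
\Theta=\log(UU_0^*),\qquad U_t=e^{t\Theta}U_0,\qquad W_t=gU_tg^{-1}U_t^{-1}.
\]
Let $L_t$ be a smooth family with $L_t\sim\sum_{k\ge1}(-1)^{k-1}(W_t-1)^k/k$. For an invertible $G$ of order $0$, the operator $\vartheta(G)=G^{-1}[\log|A|_1,G]$ has order $-1$. Define
\[
\rho(P,g)=\frac1{2\pi i}\int_0^1\res\left(\Theta\left(\vartheta(W_t)-\vartheta(g)\right)+\int_0^1\dot L_t\,\vartheta(e^{rL_t})\,dr\right)dt. \tag{2.6}
\]
This depends only on $g|_X$ and on the symbols of $P$ and $A$. If $P-P_0$ has order $-n$ or lower, then so do $\Theta$ and $\dot L_t$, and hence $\rho(P,g)=0$.

\hd{c). $\eta$-invariants on the cylinder}

\medskip
Here $X$ may be any closed spin manifold of even dimension $n\geq 2$ on which the twisted Dirac operator has index zero, so that $\mathcal L$ exists. The map $g$ need only be defined on $X$.

Let $\cD_g$ be the operator $D=\gamma(\partial_x+A)$ on $[0,1]\times X$, with the condition $gP_0g^{-1}$ at $x=0$ and $1-P_0$ at $x=1$. Let $\psi(x)$ equal $1$ near $x=0$ and $0$ near $x=1$. Consider
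\[
\cD^\psi(t)=D+(1-t\psi)\,c(\omega),\qquad 0\le t\le1, \tag{2.7}
\]
with the condition $P_0$ at $x=0$ and $1-g^{-1}P_0g$ at $x=1$. Note that $\cD^\psi(0)=g^{-1}\cD_gg$.

As usual, $\eta(\cdot,s)=\sum_{\lambda\ne0}\sgn(\lambda)|\lambda|^{-s}$ and $\reta=\frac12(\eta(\cdot,0)+\dim\ker)$. The invariant of [DZ1, Definition 2.2] is
\[
\reta(X,g)=\reta\left(\cD^\psi(1)\right)-\sfl\left\{\cD^\psi(t)\right\}_{0\le t\le1}. \tag{2.8}
\]

\hd{Theorem 2.2.} {\it The function $\eta(\cD_g,s)$ is holomorphic at $s=0$, the operator $\log(gU_0g^{-1}U_0^{-1})$ has zero residue, and}
\[
\reta(X,g)=\reta(\cD_g)=\xi(P_0,g)\quad\text{in }\mathbf R. \tag{2.9}
\]

The first equality is [DZ1, Conjecture 5.2].

\hd{d). The index theorem}

\medskip
Put
\[
\begin{gathered}
\alpha=(2\pi i)^{-(n+2)/2}\,\widehat A\left(R^{TM}\right)\Tr\left[\exp\left(-R^E\right)\right],\\
\ch(g)=\sum_{k\ge0}\frac{k!}{(2k+1)!}\Tr\left[\omega^{2k+1}\right].
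\end{gathered} \tag{2.10}
\]
Let $\beta$ be the form on $X$ obtained from $\alpha$ by replacing $\widehat A(R^{TM})$ with its Chern-Simons form along the linear path from $d\oplus\nabla^{TX}$ to $\nabla^{TM}|_X$. It vanishes when $X$ is totally geodesic. We orient $X$ as in Stokes' theorem.

\hd{Theorem 2.3.} {\it For any metric on $M$, any Hermitian connection on $E$, any smooth $g:M\to U(N)$ and any admissible $P$, the operator $T_g(P)$ is Fredholm and
\[
\begin{aligned}
\ind T_g(P)={}&-\int_M\alpha\wedge\ch(g)+\int_X\beta\wedge\ch(g)\\
&-\xi(P,g)+\rho(P,g)+\tau_\mu\left(gPg^{-1},P,\cP_M\right).
\end{aligned} \tag{2.11}
\]
If $P-P_0$ has order $-n$ or lower, then $\rho(P,g)=0$.}

\hd{Remark 2.4.} For product data and $P=P_0$, Theorems 2.2 and 2.3 give (1.2), which we do not use in the proof. As is pointed out in [DZ1, Section 5], the conjecture also yields the formula announced in [Z, Theorem 5.2].

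\hd{Remark 2.5.} The order $-n$ cannot be raised. If $\Theta$ has order $1-n$, then (2.6) reduces to $-\frac1{2\pi i}\res(\Theta\vartheta(g))$. The principal symbol of $\vartheta(g)$ at a covector $v$ is $-i\omega(v)/|v|^2$. So $\rho(P,g)\neq0$ for suitable $\Theta$, unless $\det g$ is locally constant on $X$.

\medskip
For product data, $\cP_M-P_0$ is smoothing (cf. [KL, Section 2]). Taking $P=\cP_M$ and using (2.3), we get a formula with no integer term.

\hd{Corollary 2.6.} {\it If the metric and the connection are products near $X$, then}
\[
\ind T_g(\cP_M)=-\int_M\alpha\wedge\ch(g)-\xi(\cP_M,g).
\]

\section{Residues and operators with a parameter on the boundary}

This section takes place on $X$ alone. In a) we prove that a large class of residues vanishes. In b) we introduce an algebra of operators depending on a parameter. In c) we show that the vanishing theorem removes the local terms from the traces of these operators.

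\hd{a). A vanishing theorem for residues}

\medskip
Put $a=g^{-1}[A,g]=c_X(\omega)$ and $A_u=A+ua$ for $u\in\mathbf R$. A {\it word} is a finite product of the operators
\[
a,\qquad A_u,\qquad |A_u|_1,\qquad |A_u|_1^{-1}, \tag{3.1}
\]
where $u$ may differ from factor to factor. The first three have {\it degree} $1$ and the last has degree $-1$. Thus $a$ has degree $1$ although its order is $0$.

Let $\cN_d$ be the space of pseudodifferential operators which, modulo operators of arbitrarily low order, are finite linear combinations of words of degree $d$. It contains the smoothing operators and is stable under conjugation by $\Gamma$. Also $\cN_d\cN_{d'}\subset\cN_{d+d'}$.

\hd{Proposition 3.1.} {\it If $T\in\cN_0$, then $\res(\Gamma T)=0$.}

\medskip
{\it Proof.} We may assume that $T$ is a word of degree $0$. Fix $y\in X$. Use normal coordinates at $y$, synchronous frames for $TX$ and $E$, and the standard frame of $\mathbf C^N$. Let $\theta$ be the connection form of $E$. The Taylor coefficients at $y$ of the operators $A_u$ are universal polynomials in
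\[
\partial^Ig^{TX}_{ij}\ \ (|I|\ge2),\qquad \partial^I\theta_i\ \ (|I|\ge1),\qquad \partial^I\omega_i\ \ (|I|\ge0). \tag{3.2}
\]
We give these variables the weights $|I|$, $1+|I|$ and $1+|I|$.

The operator $A_u^2$ has scalar principal symbol. By Seeley's construction of its powers [S] and the composition formula, the symbol component of order $d-j$ of a word of degree $d$ is, at $y$, a polynomial of weight $j$ in the variables (3.2). Its coefficients are universal functions of the covector with values in the Clifford algebra. Hence the residue density of $\Gamma T$ at $y$ is a universal linear combination of monomials of weight $n$ of the form
\[
\left(\partial^{I}g^{TX}\cdots\partial^{I'}g^{TX}\right)\,
\Tr_E\left[\partial^{J}\theta\cdots\partial^{J'}\theta\right]\,
\Tr_{\mathbf C^N}\left[\partial^{K}\omega\cdots\partial^{K'}\omega\right]. \tag{3.3}
\]

The density does not depend on the choice of an orthonormal basis of $T_yX$. Up to a constant, $\Gamma$ is the Clifford volume element of an oriented basis, and the word $T$ does not involve the orientation. So the universal expression is multiplied by the determinant under $O(n)$. After averaging over $O(n)$, we may assume that its coefficient tensors have this property. By Weyl's theorem on invariants, it is then a combination of terms (3.3) in which $n$ indices are alternated and the others are contracted in pairs.

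Each variable in (3.2) is symmetric in $I$, and $g^{TX}_{ij}$ is symmetric in $i,j$. So in a nonzero term each variable carries at most two alternated indices, and $\omega_i$ carries at most one. In all cases this number is at most the weight. Since the total weight is $n$, equality holds for every factor.

It follows that each factor coming from $g^{TX}$ or $\theta$ carries exactly two alternated indices. The remaining factors are of the form $\omega_i$ or $\partial_j\omega_i$, with all their indices alternated. Since $d\omega=-\omega^2$, the last trace in (3.3) becomes a multiple of a component of $\Tr[\omega^k]$. Here $k$ is even, because $n$ is even. But $\Tr[\omega^k]=0$ for even $k>0$.

Thus only the terms free of $\omega$ survive, and we may set $\omega=0$. Then $T$ is $0$, $1$ or $\sgn A$ modulo smoothing operators, and in each case $\res(\Gamma T)=0$. Q.E.D.

\hd{b). Operators depending on a parameter}

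\medskip
Fix $u$ and put $B=A_u$ and $\Lambda=(B^2+\mu^2)^{1/2}$, where $\mu\in\mathbf R$ and $|\mu|\ge1$. Let $\cR^q$ be the space of smooth families $S(\mu)$, defined for large $|\mu|$, such that
\[
\left\|\Lambda^p\,(\partial_\mu^kS)\,\Lambda^{-q-p}\right\|=O(1)\quad\text{as }|\mu|\to\infty,\qquad p\in\mathbf Z,\ k\ge0 .
\]
Then $\cR^q\cR^{q'}\subset\cR^{q+q'}$. Pseudodifferential operators of order $0$ lie in $\cR^0$, since $\|\Lambda^p\phi\|$ is comparable to $\|\phi\|_{H^p}+|\mu|^p\|\phi\|$ for $p\ge0$, and the case $p<0$ follows by duality. If $S\in\cR^{-J}$ with $J>n$, then $S$ and its derivatives are $O(|\mu|^{n+1-J})$ in trace norm.

For $\lambda\ge0$ write $\Lambda(\lambda)=(\lambda^2+\mu^2)^{1/2}$. Let $\cF^q$ be the set of homogeneous functions of degree $q$ in the algebra generated by $\lambda$, $\Lambda(\lambda)^{\pm1}$ and $(\Lambda(\lambda)+\lambda)^{-1}$. These functions are even in $\mu$. The derivative $\partial_\lambda$ maps $\cF^q$ to $\cF^{q-1}$, and $\partial/\partial(\mu^2)$ maps it to $\cF^{q-2}$.

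A {\it term of degree $q$ and level $j\ge0$} is a family
\[
(\mu\Gamma)^\varepsilon\,T\,f(|B|,\mu),\qquad \varepsilon\in\{0,1\},\quad T\in\cN_j,\quad \operatorname{ord}T\le0,\quad f\in\cF^{q-j-\varepsilon}. \tag{3.4}
\]
It lies in $\cR^{q-j}$. Let $\cS^q$ be the space of families which, for every $J$, are finite sums of terms of degree $q$ modulo $\cR^{-J}$. Let $\cS^q_+\subset\cR^{q-1}$ be the subspace defined by using only terms of level $j\ge1$.

\hd{Lemma 3.2.} {\it (i) We have $\cS^q\cS^{q'}\subset\cS^{q+q'}$, and the product lies in $\cS_+^{q+q'}$ if one factor lies in $\cS_+$. If $f\in\cF^q$ and $T\in\cN_0$ has order $0$, then $[f(|B|,\mu),T]\in\cS^q_+$.

(ii) The family $I_\mu=\int_0^\infty e^{-x\Lambda}\,a\,e^{-x\Lambda}\,dx$ lies in $\cS^0_+$.}

\medskip
{\it Proof.} Put $\delta(T)=[|B|,T]$. Since $|B|$ has scalar principal symbol, $\delta$ preserves the order, and it maps $\cN_j$ to $\cN_{j+1}$.

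Given a function $\varphi(\lambda,\lambda')$, let $\varphi\cdot T$ be the operator obtained by multiplying the block of $T$ from the $\lambda'$-eigenspace to the $\lambda$-eigenspace of $|B|$ by $\varphi(\lambda,\lambda')$. Take either $\varphi=f(\lambda,\mu)$ with $f\in\cF^q$, or $\varphi=(\Lambda(\lambda)+\Lambda(\lambda'))^{-1}$ with $q=-1$. We claim that, for $T$ of order $0$,
\[
\varphi\cdot T-\sum_{j<J}\frac1{j!}\,\delta^j(T)\,(\partial_\lambda^j\varphi)(|B|,|B|)\in\cR^{q-J}. \tag{3.5}
\]
The first choice of $\varphi$ lets us move functions of $|B|$ to the right. Together with $(\mu\Gamma)^2=\Lambda^2-|B|^2$, this gives (i). The second choice gives (ii), because then $\varphi\cdot a=I_\mu$ and $a\in\cN_1$.

To prove (3.5), let $E_k$ be the spectral projection of $|B|$ for $[k,k+1)$. Extend a function $\varphi$ from the square $[k,k+1]\times[l,l+1]$ and expand it in a double Fourier series. This gives
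\[
\|E_k(\varphi\cdot T)E_l\|\le C\|\varphi\|_{C^3}\|E_kTE_l\|,
\]
with the $C^3$ norm taken on that square. Applied to $(\lambda-\lambda')^{-j}$ and $\delta^j(T)$, this shows that $\|E_kTE_l\|$ decays faster than any power of $|k-l|$. Summing over $k-l$, we see that $\varphi\cdot T$ is bounded whenever the derivatives of $\varphi$ up to order $3$ are bounded by a polynomial in $|\lambda-\lambda'|$.

By Taylor's formula, the left side of (3.5) is $\varphi_J\cdot\delta^J(T)$. Here $\varphi_J$ is a weighted average of $(\partial_\lambda^J\varphi)(\lambda'',\lambda')$ over $\lambda''$ between $\lambda'$ and $\lambda$. The ratio $\Lambda(\lambda'')/\Lambda(\lambda')$ and its inverse are at most $1+|\lambda-\lambda'|$. Hence $\Lambda(\lambda)^p(\partial_\mu^k\varphi_J)\Lambda(\lambda')^{J-q-p}$ satisfies the required polynomial bounds, uniformly in $|\mu|\ge1$. Q.E.D.

\hd{c). Traces and their Mellin transforms}

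\medskip
Fix an integer $m$ with $2m>n+3$. For a family $S(\mu)$ and $\mu>0$, put
\[
S^{(m)}(\mu)=\frac{(-1)^{m-1}}{(m-1)!}\left(\frac{\partial}{\partial(\mu^2)}\right)^{m-1}\frac{S(\mu)-S(-\mu)}{2\mu}. \tag{3.6}
\]
On the strip $\Sigma=\{-1<\operatorname{Re}s<2m-1\}$, define a holomorphic function $b(s)$ by
\[
|\lambda|^{-s-1}=b(s)\int_0^\infty\mu^{2m-2-s}(\lambda^2+\mu^2)^{-m}\,d\mu,\qquad\lambda\ne0. \tag{3.7}
\]
For a function $F$ defined for $\mu\geq\mu_0>0$, put
\[
\cM F(s)=b(s)\int_{\mu_0}^\infty\mu^{2m-2-s}F(\mu)\,d\mu.
\]
Changing $\mu_0$, or changing $F$ by $O(\mu^{-2m})$, alters $\cM F$ by a function holomorphic in $\Sigma$.

\hd{Lemma 3.3.} {\it Let $S\in\cS^0$. Then $S(\mu)$ has strong limits $S(\pm\infty)$, and $S^{(m)}$ is of trace class. The function $\cM(\Tr S^{(m)})$ extends to $\Sigma$ with at most simple poles at $0,1,\dots,n$, and
\[
\Res_{s=0}\cM\left(\Tr S^{(m)}\right)=\frac1\pi\Tr^B\left[S(+\infty)-S(-\infty)\right]. \tag{3.8}
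\]
In particular, this residue vanishes if $S\in\cS_+^0$.}

\medskip
{\it Proof.} A remainder in $\cR^{-J}$ with $J$ large contributes to neither side, so we may assume that $S$ is a term (3.4). If $j\ge1$, it tends to $0$ in norm. If $j=0$, it tends strongly to $(\pm\Gamma)^\varepsilon Tf(0,1)$. Terms with $\varepsilon=0$ are even in $\mu$ and contribute nothing.

For $\varepsilon=1$ we have $S^{(m)}=\Gamma Tf_m(|B|,\mu)$ with $f_m\in\cF^{1-2m-j}$. This is of trace class. Put
\[
\hat f(s)=\int_0^\infty\mu^{2m-2-s}f_m(1,\mu)\,d\mu .
\]
On the eigenspaces where $|B|>1$, the integral over $0<\mu<\mu_0$ is holomorphic in $\Sigma$. So by homogeneity these eigenspaces contribute
\[
b(s)\,\hat f(s)\,\Tr\left(\Gamma T\,1_{|B|>1}\,|B|_1^{-s-j}\right), \tag{3.9}
\]
up to a holomorphic function. For fixed $\lambda$ we have
\[
f_m(\lambda,\mu)=f_m(0,1)\mu^{1-2m-j}+O(\mu^{-2m-j}). \tag{3.10}
\]
Since $T|B|_1^{-j}\in\cN_0$, Proposition 3.1 shows that the trace in (3.9) is regular at $s=0$.

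Let $j\ge1$. By (3.10), $\hat f$ is holomorphic in $\Sigma$, and so is the contribution of the eigenspaces with $|B|\le1$. Hence there is no pole at $0$.

Let $j=0$. By (3.10), the only pole of $\hat f$ in $\Sigma$ is a simple pole at $0$, with residue $f_m(0,1)$. Adding the eigenspaces with $|B|\le1$, we get the total residue $b(0)f_m(0,1)\Tr^B(\Gamma T)$. Finally, $f(0,\mu)=f(0,1)/\mu$ gives
\[
f_m(0,1)=\frac{\frac12\cdot\frac32\cdots(m-\frac32)}{(m-1)!}\,f(0,1),\qquad
\frac1{b(0)}=\frac\pi2\cdot\frac{\frac12\cdot\frac32\cdots(m-\frac32)}{(m-1)!}.
\]
So the residue is $\frac2\pi f(0,1)\Tr^B(\Gamma T)$, which is (3.8). Q.E.D.

\hd{Remark 3.4.} Locally in $u$, the operators $|A_u|$, $|A_u|_1^{\pm1}$ and $\sgn A_u$ differ from smooth families by bounded families of smoothing operators. The estimates above are therefore uniform when $u$ stays in a compact set and the operators $T$ stay in bounded sets. For the families used in Section 4, it follows that $s(s-1)\cdots(s-n)\cM(\Tr S^{(m)})$ is locally bounded in $\Sigma$, uniformly in the parameter.

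\section{$\eta$-invariants, their variations and the conjecture}

In a) we compute the resolvent near the boundary. In b) we use it to vary first the operator and then the boundary condition. Theorem 2.2 is deduced in c).

In this section $Z$ is either $M$, with all data of product type near $X$, or the cylinder $[0,1]\times X$. On the cylinder we keep a self-adjoint elliptic condition fixed at $x=1$, and $X$ means the end $x=0$.

\hd{a). The resolvent near the boundary}

\medskip
Let $B=A_u$. Let $Q\in\Gr$ have the same principal symbol as $P_0$, and assume that the odd involution $F=2Q-1$ lies in $\cN_0$. Put
\[
F_\mu=(B-\mu\Gamma)\Lambda^{-1},\qquad \Pi_\pm=\tfrac12(1\pm F_\mu),\qquad C_\mu=2\,\Pi_+(F+F_\mu)^{-1}\Pi_- . \tag{4.1}
\]
Since $(B-\mu\Gamma)^2=\Lambda^2$, the operator $F_\mu$ is a self-adjoint involution.

\hd{Lemma 4.1.} {\it For large $|\mu|$ the operator $F+F_\mu$ is invertible. The families $F_\mu$ and $C_\mu$ lie in $\cS^0$, with strong limits $\mp\Gamma$ and $\frac12F(1\pm\Gamma)$ at $\pm\infty$. Put
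\[
k_\mu(x,y)=\tfrac12e^{-|x-y|\Lambda}\left(\sgn(x-y)+F_\mu\right)+e^{-x\Lambda}C_\mu e^{-y\Lambda}. \tag{4.2}
\]
The operator $K_\mu$ on $[0,\infty)\times X$ with kernel $k_\mu(x,y)\gamma^{-1}$ is a right inverse of $\gamma(\partial_x+B)-i\mu$. Its range consists of $H^1$ sections with $Q\phi(0)=0$.}

\medskip
{\it Proof.} Clearly $F_\mu=\sgn(B)|B|\Lambda^{-1}-\mu\Gamma\Lambda^{-1}\in\cS^0$. Write $F=\sgn B+T$. Then $T\in\cN_0$ has order $-1$, and
\[
(F+F_\mu)^2=\left(2+2|B|\Lambda^{-1}\right)+\left(TB\Lambda^{-1}+\Lambda^{-1}BT+\mu\Gamma[T,\Lambda^{-1}]\right). \tag{4.3}
\]
The inverse of the first bracket is given by a function in $\cF^0$. The operators $TB$ and $BT$ lie in $\cN_1$ and have order $0$. So by Lemma 3.2 the second bracket lies in $\cS^0_+\subset\cR^{-1}$.

Thus the Neumann series for the inverse of (4.3) converges for large $|\mu|$, and its remainder after $J$ terms lies in $\cR^{-J}$. The inverse therefore lies in $\cS^0$, and it tends strongly to $\frac12$. Hence $(F+F_\mu)^{-1}\in\cS^0$, with limits $\frac12(F\mp\Gamma)$. The limits of $C_\mu$ follow, since $F$ anticommutes with $\Gamma$.

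Next, $\gamma(\partial_x+B)-i\mu=\gamma(\partial_x+\Lambda F_\mu)$. The first term of (4.2) is the fundamental solution of $\partial_x+\Lambda F_\mu$ on $\mathbf R\times X$. The second is annihilated by this operator, because $C_\mu$ maps into the range of $\Pi_+$. Both map $L^2$ to $H^1$, since $C_\mu$ is bounded on $H^{1/2}$.

Finally, $k_\mu(0,y)=(C_\mu-\Pi_-)e^{-y\Lambda}$ for $y>0$. From $Q(F+F_\mu)=2Q\Pi_+$ we get $QC_\mu=Q\Pi_-$, which is the boundary condition. Q.E.D.

\medskip
Let $\cD$ be a self-adjoint Dirac operator on $Z$ which equals $\gamma(\partial_x+B)$ on a collar of $X$ and has the boundary condition $Q$ there. Let $\chi(x)$ and $\chi_1(x)$ be supported in the collar, with $\chi=1$ near $0$ and $\chi_1=1$ near the support of $\chi$. By Lemma 4.1,
\[
(\cD-i\mu)^{-1}\chi=\chi_1K_\mu\chi-(\cD-i\mu)^{-1}\gamma\chi_1'K_\mu\chi .
\]
On the support of $\chi_1'(x)\chi(y)$, each term of (4.2) contains a factor $e^{-\epsilon\Lambda}$ with $\epsilon>0$ fixed. So the last operator and its $\mu$-derivatives are $O(|\mu|^{-\infty})$ in trace norm. The same holds after restricting its kernel to $x=y=0$.

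Now $(\cD^2+\mu^2)^{-m}$ is obtained by applying (3.6) to $-i(\cD-i\mu)^{-1}$, and $-i\gamma^{-1}=-\Gamma$. Hence, in traces localized near $X$ or on $X$, we may replace the kernel of $(\cD^2+\mu^2)^{-m}$ by
\[
-k^{(m)}(x,y)\,\Gamma, \tag{4.4}
\]
with an error $O(\mu^{-\infty})$. The term $\sgn(x-y)$ is even in $\mu$ and drops out. The kernel (4.4) is continuous in $(x,y)$, with values in the trace class operators on $\cH$.

\hd{b). Two variation formulas}

\medskip
We first recall how eigenvalues move with the boundary condition (cf. [LeW]). Let $Y$ be an even skew-adjoint operator of order at most $0$ on $X$, and suppose that $Q_t=e^{tY/2}Q_0e^{-tY/2}$ lies in $\Gr$. Conjugation by $e^{t\chi Y/2}$ turns $D_{Q_t}$ into an analytic family with fixed domain. Its derivative is conjugate to $\frac12[D,\chi Y]$. By (2.1), an analytic eigenvalue $\lambda(t)$ with unit eigenvector $\phi$ satisfies
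\[
\dot\lambda=\tfrac12\langle[D,\chi Y]\phi,\phi\rangle=-\tfrac12\langle\gamma Y\phi|_X,\phi|_X\rangle. \tag{4.5}
\]
If $Y$ has order $-1$, then $[D,\chi Y]$ is bounded.

For two operators $\cD_0$ and $\cD_1$, we write
\[
\reta(\cD_1,\cD_0)=\tfrac12\left[\eta(\cD_1,s)-\eta(\cD_0,s)\right]_{s=0}+\tfrac12\left(\dim\ker\cD_1-\dim\ker\cD_0\right),
\]
provided that the bracket continues holomorphically to $s=0$.

\hd{Proposition 4.2.} {\it In both of the following cases $\reta(\cD_1,\cD_0)$ is defined.

(i) Let $\cD_t=D+v_t\,c(\omega)$, with the condition $P_0$ on $X$. Here $v_t$ is a smooth real function on $Z$ which is affine in $t$ and equals a constant $u(t)$ near $X$. On the cylinder, assume also that $v_t$ is independent of $t$ near $x=1$. Then
\[
\reta(\cD_1,\cD_0)=\sfl\{\cD_t\}-\int_0^1\!\!\int_Z\alpha\wedge\Tr\left[\dot v_t\,\omega\exp\left(-(d+v_t\omega)^2\right)\right]dt. \tag{4.6}
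\]

(ii) Let $L=\log(gU_0g^{-1}U_0^{-1})$. Let $\cD_t$ be $D$ with the condition $Q_t$ on $X$, where $\Phi(Q_t)=e^{tL}U_0$. Then $\res L=0$ and}
\[
\reta(\cD_1,\cD_0)=\sfl\{\cD_t\}+\xi(P_0,g). \tag{4.7}
\]

{\it Proof.} In both cases the family is unitarily equivalent to an analytic family of bounded perturbations of $\cD_0$. Its eigenvalues $\lambda_k(t)$ are analytic, with uniformly bounded derivatives. Since the domain lies in $H^1$, the number of eigenvalues in $[-R,R]$ is $O(R^{n+1})$.

Work on a $t$-interval on which $\pm\kappa$ are not eigenvalues, for some $\kappa>0$. The eigenvalues in $(-\kappa,\kappa)$ account for the spectral flow. For $\operatorname{Re}s>n+1$, the rest of $\eta(\cD_t,s)$ has derivative $-s\zeta_t(s)$, where
\[
\zeta_t(s)=\sum_{|\lambda_k|>\kappa}\dot\lambda_k|\lambda_k|^{-s-1}.
\]
We shall show that $\zeta_t$ extends to $\Sigma$ with simple poles at integers. The bounds are uniform in $t$ by Remark 3.4. Integrating in $t$ then shows that $\reta(\cD_1,\cD_0)$ is defined and that
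\[
\reta(\cD_1,\cD_0)=\sfl\{\cD_t\}-\frac12\int_0^1\Res_{s=0}\zeta_t\,dt. \tag{4.8}
\]
By (3.7), up to a function holomorphic in $\Sigma$,
\[
\zeta_t=\cM\Big(\sum_k\dot\lambda_k(\lambda_k^2+\mu^2)^{-m}\Big). \tag{4.9}
\]

\medskip
{\it Case (i).} The sum in (4.9) is $\Tr[\dot\cD_t(\cD_t^2+\mu^2)^{-m}]$. We split $\dot\cD_t$ as $\chi\dot\cD_t+(1-\chi)\dot\cD_t$.

The second part is supported in the interior. There the local index theorem for variations ([BF], [Ge]; cf. [DZ1, Section 3]) states that, as $\tau\to0$,
\[
\sqrt{\tau/\pi}\;\tr\left[\dot\cD_te^{-\tau\cD_t^2}(z,z)\right]d{\rm vol}\longrightarrow
\left\{\alpha\wedge\Tr\left[\dot v_t\,\omega\,e^{-(d+v_t\omega)^2}\right]\right\}^{\rm top}.
\]
This form vanishes on the support of $\chi$, where it contains no $dx$. By the heat expansion, the interior part of $\zeta_t$ has simple poles, and its residue at $0$ is twice the integral of this form over $Z$. By (4.8), this gives the integral in (4.6).

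It remains to show that the first part has no pole at $0$. On the collar, $\cD_t=\gamma(\partial_x+B)$ with $B=A_{u(t)}$, and $\dot\cD_t=\dot u\,\gamma a$. The involution $2P_0-1$ equals $\sgn A$ up to a smoothing operator, so it lies in $\cN_0$. By (4.4),
\[
\Tr\left[\chi\gamma a\,(\cD_t^2+\mu^2)^{-m}\right]=-i\int_0^\infty\chi(x)\Tr\left[a\,k^{(m)}(x,x)\right]dx+O(\mu^{-\infty}).
\]
The first term of (4.2) contributes an even operator to $k^{(m)}$. Since $a$ is odd, the corresponding trace is zero.

In the second term we may replace $\chi$ by $1$, with an error $O(\mu^{-\infty})$. For $x>0$ we move the last factor $e^{-x\Lambda}$ to the front of the trace. The resulting integral converges in trace norm, and we obtain
\[
\Tr\left[\chi\gamma a\,(\cD_t^2+\mu^2)^{-m}\right]=-i\Tr\left(I_\mu C_\mu\right)^{(m)}+O(\mu^{-\infty}). \tag{4.10}
\]
By Lemmas 3.2 and 4.1, $I_\mu C_\mu\in\cS^0_+$. By Lemma 3.3, the Mellin transform of (4.10) has no pole at $0$. This proves (4.6).

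\medskip
{\it Case (ii).} We use Section 3 with $g^{-1}$ in place of $g$, and with $B=A$. Then $gAg^{-1}=A_1$. Hence $F_0=2P_0-1$ and $gF_0g^{-1}$ both lie in $\cN_0$. On $\cH^+\oplus\cH^-$ put
\[
Y=\begin{pmatrix}-U_0^*LU_0&0\\0&L\end{pmatrix}.
\]
Then $Q_t=e^{tY/2}P_0e^{-tY/2}$, $2Q_t-1=e^{tY}F_0$ and $e^Y=gF_0g^{-1}F_0$. Since $Y$ has order $-1$, it is asymptotic to the logarithmic series in $gF_0g^{-1}F_0-1$. Thus $Y$ and $2Q_t-1$ lie in $\cN_0$.

The operator $U_0$ intertwines the two components of $|A|$, so
\[
\Tr\left(\Gamma Y|A|_1^{-s}\right)=-2\Tr\left(L|A|_1^{-s}\right). \tag{4.11}
\]
By Proposition 3.1, this gives $\res L=0$.

By (4.5), the sum in (4.9) is $-\frac12$ times the trace over $\cH$ of $\gamma Y$ composed with the kernel of $(\cD_t^2+\mu^2)^{-m}$ at $x=y=0$. By (4.4) it equals
\[
\frac i2\Tr S^{(m)}+O(\mu^{-\infty}),\qquad S=Y\left(\tfrac12F_\mu+C_\mu\right)\in\cS^0 .
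\]
Lemma 4.1 gives $S(+\infty)-S(-\infty)=-Y\Gamma+Y(2Q_t-1)\Gamma$. The last operator is odd, so its regularized trace is zero. By Lemma 3.3 and (4.11),
\[
\Res_{s=0}\zeta_t=\frac i2\cdot\frac1\pi\cdot2\Tr^AL=-2\,\xi(P_0,g).
\]
Now (4.7) follows from (4.8). Q.E.D.

\hd{c). Proof of Theorem 2.2}

\medskip
Apply Proposition 4.2(ii) on the cylinder, with the condition $1-P_0$ at $x=1$. Then $\cD_1=\cD_g$. The map $\phi(x)\mapsto\gamma\phi(1-x)$ preserves the domain of $\cD_0$ and anticommutes with it. So $\eta(\cD_0,s)\equiv0$, and therefore $\eta(\cD_g,s)$ is holomorphic at $0$.

A solution of $D\phi=0$ has the form $e^{-xA}\phi(0)$, and $P_0$ commutes with $A$. Hence
\[
\ker\cD_t\cong\ker Q_t\cap\operatorname{Im}P_0\cong\ker\left(1+e^{tL}\right).
\]
This space is zero for $t<1$, by our choice of the logarithm. For $\phi\in\ker\cD_1$ we have $\gamma Y\phi(0)=\pi\phi(0)$. So by (4.5), the eigenvalues which vanish at $t=1$ approach $0$ from above. Thus $\sfl\{\cD_t\}=0$, and (4.7) gives $\reta(\cD_g)=\xi(P_0,g)$.

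Next apply Proposition 4.2(i) to the family (2.7), for which $v_t=1-t\psi$. We have
\[
(d+v_t\omega)^2=(\partial_xv_t)\,dx\wedge\omega+(v_t^2-v_t)\,\omega^2 .
\]
The form $\alpha$ contains no $dx$. The $dx$-component of the trace in (4.6) is a combination of the forms $dx\wedge\Tr[\omega^{2k}]$ with $k\ge1$, which vanish. So the integral in (4.6) is zero. Since $\cD^\psi(0)$ is conjugate to $\cD_g$, we get
\[
\reta\left(\cD^\psi(1)\right)-\reta(\cD_g)=\sfl\left\{\cD^\psi(t)\right\}.
\]
By (2.8), this says that $\reta(X,g)=\reta(\cD_g)$. Q.E.D.

\section{Spectral flow, Maslov indices and the index formula}

In a) we express the index and the triple index as spectral flows. In b) we prove Theorem 2.3 for product data and $P=P_0$. In c) we reach the general case by two deformations.

\hd{a). Two spectral flows}

\medskip
For admissible $P$, the operator $g^{-1}D_{gPg^{-1}}g=D_P+c(\omega)$ is a bounded perturbation of $D_P$. For a bounded perturbation of a self-adjoint operator with compact resolvent, the nonnegative spectral projections differ by a compact operator, and their relative index is the spectral flow (cf. [L], [DZ1, Theorem 3.1]). Hence $T_g(P)$ is Fredholm and
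\[
\ind T_g(P)=-\sfl\left\{D_P+u\,c(\omega)\right\}_{0\le u\le1}. \tag{5.1}
\]

The next lemma is a form of Nicolaescu's theorem [N] (cf. [KL, Theorem 7.5]). We include a proof because our metric need not be a product.

\hd{Lemma 5.1.} {\it For a smooth path $Q_r$ in $\Gr$, we have}
\[
\sfl\{D_{Q_r}\}=-\wind\left(\Phi(Q_r)\Phi(\cP_M)^*\right).
\]

{\it Proof.} By unique continuation, restriction to $X$ gives
\[
\ker D_Q\cong\ker Q\cap\operatorname{Im}\cP_M\cong\ker\left(1+\Phi(Q)\Phi(\cP_M)^*\right). \tag{5.2}
\]
Both sides of the lemma are additive and homotopy invariant, so we may work on a short $r$-interval. There we choose a small $\theta_0>0$ such that $1+e^{i\theta_0}\Phi(Q_r)\Phi(\cP_M)^*$ is invertible for all $r$. By (5.2), the path $e^{i\theta_0}\Phi(Q_r)$ contributes to neither side. So it suffices to treat the paths $e^{i\theta}\Phi(Q)$, $0\le\theta\le\theta_0$, at the two endpoints.

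For these paths, (4.5) holds with $Y=-i\Gamma$. Indeed $\chi Y$ is then a bundle endomorphism, and no product structure is needed. It gives $\dot\lambda=-\frac12\|\phi|_X\|^2$, which is negative by unique continuation. Meanwhile the eigenvalues of the unitaries turn counterclockwise. By (5.2), the spectral flow and the winding number count the same crossings in $[0,\theta_0)$, with opposite signs. Q.E.D.

\medskip
Let $P$ be admissible, $U=\Phi(P)$ and $W=gUg^{-1}U^{-1}$. Let $L$ be the logarithm of $W$ for any branch which agrees with $\log$ near $1$. Define $Q_r$ by $\Phi(Q_r)=e^{rL}U$. The operator $L-\log W$ has finite rank, and $\wind(e^{rL})=\frac1{2\pi i}\Tr(L-\log W)$. So Lemma 5.1 and (2.3) give
\[
\sfl\{D_{Q_r}\}+\frac1{2\pi i}\Tr^AL=\xi(P,g)-\tau_\mu\left(gPg^{-1},P,\cP_M\right). \tag{5.3}
\]
We set
\[
\Xi=\ind T_g(P)+\xi(P,g)-\tau_\mu\left(gPg^{-1},P,\cP_M\right). \tag{5.4}
\]

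\hd{b). The product case}

\medskip
Assume that all data are products near $X$ and that $P=P_0$. We compute $\reta(D_{gP_0g^{-1}},D_{P_0})$ in two ways.

First use Proposition 4.2(i) with $v_t=t$. Since
\[
\int_0^1\Tr\left[\omega\exp\left(t(1-t)\omega^2\right)\right]dt=\ch(g),
\]
formula (5.1) gives the value $-\ind T_g(P_0)-\int_M\alpha\wedge\ch(g)$. On the other hand, Proposition 4.2(ii) and (5.3) give the value $\xi(P_0,g)-\tau_\mu(gP_0g^{-1},P_0,\cP_M)$. Therefore
\[
\Xi=-\int_M\alpha\wedge\ch(g). \tag{5.5}
\]

\hd{c). Proof of Theorem 2.3}

\medskip
By (5.3) and (5.4),
\[
\Xi=J+\frac1{2\pi i}\Tr^AL,\qquad J=\ind T_g(P)+\sfl\{D_{Q_r}\}. \tag{5.6}
\]
By (5.1), $-J$ is the spectral flow of the path which runs along $D_P+u\,c(\omega)$ and then along $g^{-1}D_{Q_{1-r}}g$. Its endpoints $D_P$ and $g^{-1}D_Pg$ are unitarily equivalent.

Suppose that the geometric data, $g$, $P$ and $L$ are deformed smoothly. Then the domains vary continuously as closed subspaces of $H^1$, and the operators vary continuously as maps from $H^1$ to $L^2$. So the resolvents are norm continuous. By the homotopy invariance of spectral flow, $J$ stays constant.

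\medskip
First take $P=P_0$. Deform the metric, the connection on $E$ and the map $g$ to data which are products near $X$. We keep fixed the metric on $TM|_X$ and the restrictions of the connection and of $g$ to $X$. Identify the spinor bundles and the $L^2$ spaces in the usual way; these identifications are the identity over $X$. Then $A$, $P_0$ and $L$ do not change, and by (5.6) neither does $\Xi$.

Let $\alpha_0$ be the form (2.10) for the product data. Then $\alpha-\alpha_0$ is the differential of a Chern-Simons form whose restriction to $X$ is $\beta$. The deformation of $g$ changes $\ch(g)$ by the differential of a form which vanishes on $X$. By (5.5) and Stokes' theorem,
\[
\Xi=-\int_M\alpha\wedge\ch(g)+\int_X\beta\wedge\ch(g)\qquad\text{for }P=P_0. \tag{5.7}
\]

Now let $P$ be any admissible projection, and define $P_t$ by $\Phi(P_t)=U_t=e^{t\Theta}U_0$. The essential spectrum of $t\Theta/i$ lies in $(-\pi,\pi)$, so each $P_t$ is admissible. Locally in $t$, choose a branch of the logarithm whose cut avoids the spectrum of $W_t$. This gives a smooth family $L_t$ with $e^{L_t}=W_t$, which has the asymptotic expansion used in (2.6). By (5.6), $\Xi$ is smooth in $t$ and
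\[
\dot\Xi=\frac1{2\pi i}\Tr^A\dot L_t .
\]

We use the standard formula for the failure of $\Tr^A$ to be a trace (cf. [CDMP]). For $G$ invertible of order $0$, it reads
\[
\Tr^A\left(GTG^{-1}\right)=\Tr^AT-\res\left(T\vartheta(G)\right).
\]
Apply it to both sides of the identity
\[
\int_0^1e^{rL_t}\dot L_te^{-rL_t}\,dr=\dot W_tW_t^{-1}=g\Theta g^{-1}-W_t\Theta W_t^{-1}.
\]
The result is
\[
\Tr^A\dot L_t=\res\left(\Theta\left(\vartheta(W_t)-\vartheta(g)\right)\right)+\int_0^1\res\left(\dot L_t\,\vartheta(e^{rL_t})\right)dr .
\]
Hence $\Xi$ increases by $\rho(P,g)$ between $P_0$ and $P$. Together with (5.4) and (5.7), this gives (2.11). The last assertion of the theorem was checked after (2.6). Q.E.D.

\section{A generalization to group actions}

Let $X$ be as in Section 2c). Let a compact Lie group act on $X$ by orientation preserving isometries, and assume that the action lifts to the spin structure and to $E$ with its metric and connection. Assume that $g$ and $\mathcal L$ are invariant.

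For an element $h$ of the group, define $\eta_h$, $\reta_h$ and $\sfl_h$ by counting each eigenvalue with the trace of $h$ on its eigenspace. Then (2.8) defines $\reta_h(X,g)$, the boundary term in the equivariant index theorem of Lim and Wang [LW]. We show that this term has the same two descriptions.

\hd{Theorem 6.1.} {\it The function $\eta_h(\cD_g,s)$ is holomorphic at $s=0$, and}
\[
\reta_h(X,g)=\reta_h(\cD_g)=\frac1{2\pi i}\Tr\left[h\log\left(gU_0g^{-1}U_0^{-1}\right)|A|_1^{-s}\right]_{s=0}.
\]

{\it Proof.} Every operator used in the proof of Theorem 2.2 commutes with $h$. We repeat that proof with $h$ inserted in all traces. Only two of its ingredients change.

The first is the interior term in (4.6). In the equivariant local formula ([F], [LW]), the integral is taken over $[0,1]\times X^h$, and $\alpha$ is replaced by a form pulled back from $X^h$. The integrand vanishes for the same reason as in Section 4c).

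The second is Proposition 3.1. We need to know that $\Tr(h\Gamma T|B|_1^{-s})$ has simple poles at integers for any pseudodifferential $T$, and no pole at $0$ when $T$ is a word of degree $0$.

Away from $X^h$, the contribution to this trace is entire. Consider a component of $X^h$. Its dimension $n_0$ is even. Write nearby points as $\exp_yz$, with $y\in X^h$ and $z$ normal to $X^h$. In normal coordinates and synchronous frames at $y$, the element $h$ acts linearly on the coordinates and by a constant matrix on the bundles. Split covectors as $v=(v',v'')$ into tangential and normal parts. The component then contributes the integral over $y$ and $v'$ of
\[
(2\pi)^{-n}\iint e^{i\langle(h^{-1}-1)z,\,v''\rangle}\tr\left[h\Gamma\sigma_s(h^{-1}z,v)\right]w(z)\,dz\,dv''. \tag{6.1}
\]
Here $\sigma_s$ is the symbol of $T|B|_1^{-s}$, and $w$ is a Jacobian times a cut off function. As $X^h$ is totally geodesic, the Taylor coefficients of $w$ of order $j$ are polynomials of weight $j$ in those of the metric.

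The map $h^{-1}-1$ is invertible on the normal space. So (6.1) is a classical symbol in $v'$. Its expansion is a linear combination of the derivatives $\partial_z^I\partial_{v''}^{I'}$ of the amplitude at $z=v''=0$, with $|I|=|I'|$. This shows that the poles are simple and lie at integers.

Let $T$ be a word of degree $0$. The residue at $0$ comes from the component of order $-n_0$ of (6.1) at $s=0$; there is none if $n_0=0$. It is the integral of a combination of monomials (3.3) of weight $n_0$, with $h$ inserted in $\Tr_E$ and with coefficients depending on $h$. The action of $h$ on spinors is an even element of the Clifford algebra of the normal space. Hence this combination is multiplied by the determinant under the group $O(n_0)$ of the tangential directions.

The count in the proof of Proposition 3.1 now applies, with $n_0$ alternated tangential indices in place of $n$. It shows that all terms containing $\omega$ vanish. For $\omega=0$ there is no pole either, because $\Tr(h\Gamma|A|_1^{-s})$ is constant and $\Tr(h\Gamma\sgn(A)|A|_1^{-s})=0$. Q.E.D.

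\begin{thebibliography}{CDMP}

\bibitem[ABP]{ABP} M. F. Atiyah, R. Bott and V. K. Patodi, On the heat equation and the index theorem. {\it Invent. Math.} 19 (1973).

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975).

\bibitem[BD]{BD} P. Baum and R. G. Douglas, $K$-homology and index theory. {\it Proc. Sympos. Pure Math.} 38 (1982).

\bibitem[BF]{BF} J.-M. Bismut and D. S. Freed, The analysis of elliptic families II. {\it Comm. Math. Phys.} 107 (1986).

\bibitem[BLZ]{BLZ} B. Booss-Bavnbek, M. Lesch and C. Zhu, The Calder\'on projection: new definition and applications. {\it J. Geom. Phys.} 59 (2009).

\bibitem[BW]{BW} B. Booss-Bavnbek and K. P. Wojciechowski, {\it Elliptic Boundary Problems for Dirac Operators}. Birkh\"auser, 1993.

\bibitem[CDMP]{CDMP} A. Cardona, C. Ducourtioux, J.-P. Magnot and S. Paycha, Weighted traces on pseudo-differential operators and geometry on loop groups. {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 5 (2002).

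\bibitem[CM]{CM} A. Connes and H. Moscovici, The local index formula in noncommutative geometry. {\it Geom. Funct. Anal.} 5 (1995).

\bibitem[DW]{DW} R. G. Douglas and K. P. Wojciechowski, Adiabatic limits of the $\eta$-invariants. The odd-dimensional Atiyah-Patodi-Singer problem. {\it Comm. Math. Phys.} 142 (1991).

\bibitem[DZ1]{DZ1} X. Dai and W. Zhang, An index theorem for Toeplitz operators on odd-dimensional manifolds with boundary. {\it J. Funct. Anal.} 238 (2006); arXiv:math/0103230.

\bibitem[DZ2]{DZ2} X. Dai and W. Zhang, Eta invariant and holonomy: the even dimensional case. {\it Adv. Math.} 279 (2015); arXiv:1205.0562.

\bibitem[F]{F} H. Fang, Equivariant spectral flow and a Lefschetz theorem on odd-dimensional spin manifolds. {\it Pacific J. Math.} 220 (2005).

\bibitem[Ge]{Ge} E. Getzler, The odd Chern character in cyclic homology and spectral flow. {\it Topology} 32 (1993).

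\bibitem[Gi]{Gi} P. B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}. 2nd ed., CRC Press, 1995.

\bibitem[Gr1]{Gr1} G. Grubb, Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems. {\it Ark. Mat.} 37 (1999).

\bibitem[Gr2]{Gr2} G. Grubb, Analysis of invariants associated with spectral boundary problems for an elliptic operator. arXiv:math/0406145.

\bibitem[GS]{GS} G. Grubb and R. T. Seeley, Weakly parametric pseudodifferential operators and Atiyah-Patodi-Singer boundary problems. {\it Invent. Math.} 121 (1995).

\bibitem[KL]{KL} P. Kirk and M. Lesch, The $\eta$-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary. {\it Forum Math.} 16 (2004); arXiv:math/0012123.

\bibitem[L]{L} M. Lesch, The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators. {\it Contemp. Math.} 366 (2005).

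\bibitem[LeW]{LeW} M. Lesch and K. P. Wojciechowski, On the $\eta$-invariant of generalized Atiyah-Patodi-Singer boundary value problems. {\it Illinois J. Math.} 40 (1996).

\bibitem[LW]{LW} J. Lim and H. Wang, Equivariant Toeplitz index theory on odd-dimensional manifolds with boundary. arXiv:2101.00193.

\bibitem[N]{N} L. I. Nicolaescu, The Maslov index, the spectral flow, and decompositions of manifolds. {\it Duke Math. J.} 80 (1995).

\bibitem[P]{P} D. Perrot, Quasihomomorphisms and the residue Chern character. arXiv:0804.1048.

\bibitem[S]{S} R. T. Seeley, Complex powers of an elliptic operator. {\it Proc. Sympos. Pure Math.} 10 (1967).

\bibitem[SW]{SW} S. G. Scott and K. P. Wojciechowski, The $\zeta$-determinant and Quillen determinant for a Dirac operator on a manifold with boundary. {\it Geom. Funct. Anal.} 10 (2000).

\bibitem[W]{W} K. P. Wojciechowski, The $\zeta$-determinant and the additivity of the $\eta$-invariant on the smooth, self-adjoint Grassmannian. {\it Comm. Math. Phys.} 201 (1999).

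\bibitem[X]{X} Z. Xie, Relative index pairing and odd index theorem for even dimensional manifolds. arXiv:1001.4822.

\bibitem[Z]{Z} W. Zhang, Heat kernels and the index theorems on even and odd dimensional manifolds. {\it Proc. ICM Beijing 2002}, Vol. II; arXiv:math/0304269.

\end{thebibliography}

\end{document}
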